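\documentclass{amsart}
\usepackage{amsfonts, amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Harmonic Spinors on Closed Hyperbolic Manifolds]{Harmonic Spinors on the Davis 4-Manifold and on Arithmetic Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove that the space of harmonic spinors of the fully symmetric spin structure of the Davis hyperbolic 4-manifold has dimension exactly 24, and we identify this space as a representation of the symmetry group. We also prove that, for every $n\geq 2$, each closed, arithmetic, hyperbolic $n$-manifold of simplest type has finite spin covers with arbitrarily many linearly independent harmonic spinors.
\end{abstract}

\subjclass{57M50, 58J20, 53C27}
\keywords{harmonic spinor, Davis manifold, arithmetic hyperbolic manifold}

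\maketitle

\section{Introduction}\label{S:1}

Let $M=\Gamma\backslash H^n$ be a closed hyperbolic $n$-manifold with a spin structure, given by a lift $\hat\Gamma$ of $\Gamma$ to ${\rm Spin}^+(n,1)$. Let $\mathcal H$ be the complex vector space of harmonic spinors of $M$, that is, the kernel of the Dirac operator $D$. When $n$ is even, $\mathcal H=\mathcal H^+\oplus\mathcal H^-$, and the summands carry representations $\rho^+$ and $\rho^-$ of the group $\hat G$ of symmetries of the spin structure. These representations have the same dimension, but the $\hat G$-index $\rho^+-\rho^-$ need not be zero.

Harmonic spinors on surfaces were studied by Hitchin \cite{Hi}. Ratcliffe, Ruberman, and Tschantz \cite{RRT} found the first closed hyperbolic 4-manifold with $\mathcal H\neq0$, by showing that the Davis manifold \cite{D} has a spin structure with $\dim\mathcal H\geq20$. Ratcliffe and Tschantz \cite{RT2} showed that this is the unique spin structure preserved by all orientation-preserving isometries, called the {\it fully symmetric} one, and they computed its $\hat G$-index. Their Theorem 9.1 says that
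\begin{equation}\label{E:1}
\rho^+\cong\Theta^+\oplus\rho\quad\text{and}\quad\rho^-\cong\Theta^-\oplus\rho,
\end{equation}
where $\Theta^+$ and $\Theta^-$ are explicit 12-dimensional irreducible representations and $\rho$ is an undetermined representation. Thus $\dim\mathcal H=24+2\dim\rho$. The index gives no information about $\rho$.

Our main result, Theorem \ref{T:6.1}, is that $\rho=0$, so that
$$\rho^+\cong\Theta^+,\qquad\rho^-\cong\Theta^-,\qquad\dim\mathcal H=24.$$
A volume estimate rules out the large irreducible constituents of $\rho$. A small constituent would consist of spinors vanishing to high order at two points of $M$, and we rule this out with the Lichnerowicz formula. Beyond the results quoted from \cite{RT1,RT2}, the proof needs only a few numerical evaluations of elementary functions.

It is suggested in \cite{RRT} that fixed point formulas should also produce harmonic spinors in other even dimensions. The difficulty is that the fixed points contribute with signs, and so may cancel. We show that Hilbert reciprocity forces the signs to agree on suitable congruence covers. This works in odd dimensions as well. The result, Theorem \ref{T:7.4}, is that $\dim\mathcal H$ is unbounded on the finite spin covers of every closed, arithmetic, hyperbolic manifold of simplest type, and that nonzero $\hat G$-indices occur in every even dimension. We know of no earlier examples of harmonic spinors on closed hyperbolic manifolds of dimension greater than 4. Our method does not apply to nonarithmetic manifolds.

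Several of our tools have a history. Bounding a multiplicity by integrating over an embedded ball is the method of DeGeorge and Wallach \cite{D-W}. In \S\ref{S:5} we combine the refined Kato inequality, cf. \cite{C-G-H}, with the classical vector field proof of Hardy inequalities. The prototype of \S\ref{S:7} is Hecke's work on modular curves \cite{He}, which was put in general form for ${\rm SL}(2)$ by Labesse and Langlands \cite{L-L}. Congruence conditions were used by Millson and Raghunathan \cite{M-R} to make intersection signs agree.

The sections are arranged as follows: In Section 2, we prove two lemmas on the geometry of the Davis manifold. In Section 3, we expand a harmonic spinor about a point. In Section 4, we bound the dimensions of spaces of harmonic spinors. In Section 5, we bound their order of vanishing. In Section 6, we prove that $\rho=0$. In Section 7, we treat arithmetic manifolds of every dimension.

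\section{The Geometry of the Davis 4-Manifold}\label{S:2}

In \S\S\ref{S:2}--\ref{S:6}, $M=\Gamma\backslash H^4$ is the Davis manifold. We recall some facts from \cite{RT1} and \cite[\S\S2--4]{RT2}. The group $\Gamma$ is generated by the translations, with axes through the center, that pair the opposite sides of a regular 120-cell $\mathcal C$ with dihedral angle $2\pi/5$. It is a normal subgroup of index 14,400 of the reflection group of the $(5,3,3,5)$ Coxeter simplex $\Delta$, and so $M$ is tessellated by copies of $\Delta$. The Euler characteristic of $M$ is 26, and so ${\rm vol}(M)=104\pi^2/3$. The center of $\mathcal C$ and the vertices of $\mathcal C$ project to two points $C$ and $A$ of $M$, called the {\it canonical points}. They are interchanged by an orientation-preserving isometry $\sigma_\star$, induced by a symmetry $\sigma$ of $\Delta$.

Let $\tau=(1+\sqrt5)/2$ and $\kappa=\sqrt{1+3\tau}$, so that $\kappa^2=\sqrt5\,\tau^2=\tau^4-1$. Write $[x,y]$ for minus the Lorentzian inner product. Then $[x,y]=\cosh d(x,y)$ on $H^4$. The vertices $v_0,\ldots,v_4$ of $\Delta$ are the centers of $\mathcal C$, of a side, of a ridge, and of an edge, and a vertex of $\mathcal C$, in this order. We have
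\begin{equation}\label{E:2}
[v_i,v_j]=\tau^{|n_i-n_j|},\quad\text{where}\quad(n_0,\ldots,n_4)=(0,2,3,4,6).
\end{equation}
Indeed, the inverse of this matrix is tridiagonal, and after a change of sign and a diagonal rescaling it is the Gram matrix of the $(5,3,3,5)$ diagram.

The inradius $r$ of $\mathcal C$ therefore satisfies $\cosh r=\tau^2$ and $\sinh r=\kappa$. The open balls $B_C$ and $B_A$ of radius $r$ about $C$ and $A$ are embedded in $M$. They are disjoint, since $\cosh d(C,A)=\tau^6>\cosh2r$. Let $\Omega=M-(B_C\cup B_A)$. A ball whose radius has hyperbolic cosine $x$ has volume $2\pi^2(x^3/3-x+2/3)$, and so
\begin{equation}\label{E:3}
{\rm vol}(\Omega)=2\pi^2(16+2\tau^2-2\tau^6/3)<2\pi^2(9.274).
\end{equation}

The reflection of $v_0$ in the opposite side of $\Delta$ is $v_0'=2\tau^2v_1-v_0$, and that of $v_4$ is $v_4'=2\tau^2v_3-v_4$. By Formula \ref{E:2},
\begin{equation}\label{E:4}
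[v_0,v_0']=[v_4,v_4']=3\tau^3,\qquad[p,q]=\tau^6\ \text{ for }p\in\{v_0,v_0'\},\ q\in\{v_4,v_4'\}.
\end{equation}

\begin{lemma}\label{L:2.1}
Let $y\in\Delta$, and put $x_i=[y,v_i]$ and $x_i'=[y,v_i']$ for $i=0,4$. If $x_0\geq3$ and $x_4\geq3$, then at least two of $x_0,x_0',x_4,x_4'$ are at most $\tau^3$.
\end{lemma}
\begin{proof}
We may assume that one of $x_0,x_4$ exceeds $\tau^3$, and by the symmetry $\sigma$, that $x_4>\tau^3$. Write $y=\lambda v_0+z$, where $\lambda\geq0$ and $z$ is a nonnegative combination of $v_1,\ldots,v_4$. Formula \ref{E:2} gives $[v_i,v_j]\geq\tau^{-6}[v_i,v_0][v_j,v_4]$, and so $[z,z]\geq\tau^{-6}[z,v_0][z,v_4]$. Now $[z,v_0]=x_0-\lambda\geq0$ and $[z,v_4]=x_4-\tau^6\lambda$. Hence
$$1=[y,y]\geq\lambda x_0+\tau^{-6}(x_0-\lambda)x_4\geq\lambda x_0+\tau^{-3}(x_0-\lambda).$$
As $[z,v_0']=[z,v_0]$, it follows that
$$\tau^3-x_0\geq\lambda(\tau^3x_0-1)\geq\lambda(3\tau^3-1)=x_0'-x_0.$$
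Therefore $x_0\leq x_0'\leq\tau^3$.
\end{proof}

We represent ${\rm Spin}^+(4,1)$ by the group of $2\times2$ quaternionic matrices preserving the Hermitian form ${\rm diag}(1,-1)$, acting on the unit ball in $\mathbb H$ as in \cite[\S2]{RT2}. The orientation-preserving symmetries of $\mathcal C$ lift to the matrices ${\rm diag}(p,q)$, with $p$ and $q$ in the binary icosahedral group $2I$. They act by $z\mapsto pzq^{-1}$, and the unit vectors pointing to the 120 side centers of $\mathcal C$ are the elements of $2I$.

The injectivity radius of $M$ is determined in \cite{RT1}. We include a proof of the lower bound that we need.

\begin{lemma}\label{L:2.2}
The length $\ell$ of every closed geodesic of $M$ satisfies $\cosh(\ell/2)\geq\tau^3/2$.
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the ring spanned by $2I$ over $\mathbb Z[\tau]$. The side-pairing translations lift to the matrices
$$-\begin{pmatrix}\tau^2&\kappa v\\ \kappa\bar v&\tau^2\end{pmatrix},\qquad v\in2I.$$
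As $-\tau^2\equiv1$ and $\kappa^2\equiv0$ modulo $\sqrt5$, every element of $\Gamma$ has a lift
$$\gamma=\begin{pmatrix}a&\kappa b\\ \kappa c&d\end{pmatrix},\quad\text{with }a,b,c,d\in\mathcal O\text{ and }a\equiv d\equiv1\bmod\sqrt5\,\mathcal O.$$
We have $|a|=|d|$ and $\bar ab=\bar cd$ by \cite[Lemma 2.1]{RT2}. Put $T_a=a+\bar a$ and $T_d=d+\bar d$. Then $T_a-T_d=|d-1|^2-|a-1|^2=5e$ with $e\in\mathbb Z[\tau]$, and $b-\bar c=\sqrt5\,z$ with $z\in\mathcal O$.

Suppose that $\gamma$ has translation length $\ell>0$ with $\cosh(\ell/2)<\tau^3/2$. The complex eigenvalues of $\gamma$ are $e^{\pm\ell/2\pm i\theta}$ for some $\theta$, and so those of $\gamma+\gamma^{-1}$ are $2\cosh(\ell/2\pm i\theta)$. The inverse of $\gamma$ has rows $(\bar a,-\kappa\bar c)$ and $(-\kappa\bar b,\bar d)$. Hence the eigenvalues of $\gamma+\gamma^{-1}$ are the roots of
$$(y-T_a)(y-T_d)+5\kappa^2|z|^2.$$
Computing the discriminant in two ways gives
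$$16\sinh^2(\ell/2)\sin^2\theta=5\sqrt5\,w,\quad\text{where}\quad w=4\tau^2|z|^2-\sqrt5\,e^2\in\mathbb Z[\tau].$$
Therefore $0\leq w<(4\tau^6-16)/(5\sqrt5)<5$.

Denote Galois conjugation in $\mathbb Q(\tau)$ by a prime. The matrix $\gamma$ is conjugate to a matrix over $\mathcal O$ preserving the form ${\rm diag}(1,-\kappa^2)$, and the Galois conjugate of this form is definite. Hence the Galois conjugate of our quadratic polynomial has its roots in $[-2,2]$. Its discriminant is $5\sqrt5\,w'$, and so $0\leq w'<1.44$. These bounds leave only $w=0,\,1,\,1+\tau,\,2+\tau$. Now $-\sqrt5\,w\equiv e^2\bmod4$, and the squares modulo 4 are $0,\,1,\,1+\tau,\,2+3\tau$. The three nonzero values of $w$ give $-\sqrt5\,w\equiv1+2\tau,\ 3+\tau,\ 3\tau$. Therefore $w=0$.

Thus the polynomial has a double root $y=\pm2\cosh(\ell/2)$ in $\mathbb Z[\tau]$, and $y\equiv2\bmod\sqrt5$, since $2y=T_a+T_d$. The bounds $2<|y|<\tau^3$ and $|y'|\leq2$ force $|y|$ to be $1+\tau$, $2+\tau$, or $2\tau$. As $\tau\equiv3\bmod\sqrt5$, these are congruent to $4,0,1$, and none is congruent to $\pm2$. This is a contradiction.
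\end{proof}

\section{The Expansion of a Harmonic Spinor about a Point}\label{S:3}

Let $\psi$ be a positive harmonic spinor on $H^4$, and center the conformal ball model at a given point $P$. By the conformal covariance of the Dirac operator \cite{Hi},
$$\psi(z)=\Big(\frac{1-|z|^2}{2}\Big)^{3/2}\,\sum_{k\geq0}\psi_k(z),$$
where $\psi_k$ is a Euclidean harmonic spinor whose components are homogeneous polynomials of degree $k$. We say that $\psi$ {\it vanishes to order at least $k$} at $P$ if $\psi_j=0$ for all $j<k$.

Let $S_k$ be the irreducible representation of the unit quaternions of dimension $k+1$. With the conventions of \cite[\S7]{RT2}, the positive and negative spin representations of ${\rm Spin}(4)=\{{\rm diag}(p,q)\}$ are $S_1\otimes S_0$ and $S_0\otimes S_1$. The scalar harmonic polynomials of degree $k$ form $S_k\otimes S_k$. Hence the positive spinors with such components form $(S_{k+1}\otimes S_k)\oplus(S_{k-1}\otimes S_k)$, where $S_{-1}=0$. The Dirac operator maps this space onto the corresponding space of negative spinors of degree $k-1$ that it annihilates, namely $S_{k-1}\otimes S_k$. Therefore
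\begin{equation}\label{E:5}
\psi_k\in S_{k+1}\otimes S_k.
\end{equation}

Let $t$ be the distance from $P$, let $x=\cosh t$, and let $s=|z|^2=(x-1)/(x+1)$. The $\psi_k$ are mutually orthogonal on spheres about $P$. Let $c_k\geq0$ be the mean of $|\psi_k|^2$ on the unit sphere. Then the mean of $|\psi|^2$ on the sphere of radius $t$ is
\begin{equation}\label{E:6}
\mu=(x+1)^{-3}\sum_kc_ks^k.
\end{equation}
In particular, $|\psi(P)|^2=c_0/8$. The radial volume element is $2\pi^2(x^2-1)\,dx$, and so the integral over the ball $B$ of radius $t$ is
\begin{equation}\label{E:7}
\int_B|\psi|^2=2\pi^2\sum_kc_kJ_k(s),\quad\text{where}\quad J_k(s)=\int_0^s\frac{u^{k+1}}{1-u}\,du.
\end{equation}
If $\psi$ vanishes to order at least $k$ at $P$, then differentiating Formula \ref{E:6} gives
\begin{equation}\label{E:8}
\frac{d\mu}{dt}\geq\frac{2k+3-3\cosh t}{\sinh t}\,\mu.
\end{equation}

\section{Upper Bounds for the Dimension}\label{S:4}

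The results of this section and the next hold for every spin structure on $M$.

\begin{theorem}\label{T:4.1}
Let $U$ be a subspace of $\mathcal H^+$. Then
\begin{enumerate}
\item $\dim U\leq50$.
\item If every element of $U$ vanishes to order at least $6$ at $C$ and at $A$, then $\dim U\leq31$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f$ be the sum of $|\psi|^2$ over an $L^2$-orthonormal basis of $U$. Then $\dim U=\int_Mf$.

(1) By Lemma \ref{L:2.2}, the open ball with $x=\tau^3/2$ about any point $P$ is embedded in $M$. For this ball $s=s_0=(4\sqrt5-5)/11$, and
$$J_0(s_0)=-\log(1-s_0)-s_0>0.08548.$$
Formula \ref{E:7} gives $\|\psi\|^2\geq16\pi^2J_0(s_0)|\psi(P)|^2$ for all $\psi$ in $U$. The value $f(P)$ is the square of the Hilbert-Schmidt norm of evaluation at $P$, which has rank at most 2. Hence
\begin{equation}\label{E:9}
2\pi^2f(P)\leq\frac1{4J_0(s_0)}<2.925.
\end{equation}
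Therefore $\dim U<(52/3)(2.925)<51$.

(2) Lift $f$ to $H^4$, and expand about a lift of $C$. Formulas \ref{E:6} and \ref{E:7} hold for $f$ by summation, with $c_k=0$ for $k<6$. The sphere in $H^4$ with $x=5$ has $s=2/3$, and so Formula \ref{E:9} gives
$$2\pi^2\cdot6^{-3}\sum_kc_k(2/3)^k<2.925.$$
The ball $B_C$ has $s=s_1=1/\sqrt5<2/3$. Hence $J_k(s_1)\leq(2/3)^{k-6}J_6(s_1)$ for $k\geq6$. Moreover
$$J_6(s_1)=\sum_{j\geq8}\frac{s_1^j}{j}\leq\frac1{625}\Big(\frac18+\frac{s_1}9+\frac{s_1^2}{10}+\frac{s_1^3}{11(1-s_1)}\Big)<0.0003351.$$
Therefore
$$\int_{B_C}f\leq(2.925)\,6^3(3/2)^6J_6(s_1)<(2.925)(0.825).$$
The same bound holds for $B_A$. By Formulas \ref{E:3} and \ref{E:9},
$$\dim U<(2.925)(9.274+2(0.825))<31.96.\qedhere$$
\end{proof}

\section{The Order of Vanishing at the Canonical Points}\label{S:5}

We first construct a vector field on $\Delta_0$, the closure of the part of $\Delta$ at distance greater than $r$ from both $v_0$ and $v_4$. Among the points over $C$ and $A$, those nearest to a point of $\Delta$ are $v_0$ and $v_4$, respectively. Hence $\Omega$ is tessellated by copies of $\Delta_0$. The boundary of $\Delta_0$ consists of flat parts, in the sides of $\Delta$, and spherical parts.

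\begin{lemma}\label{L:5.1}
There is a Lipschitz vector field $X$ on $\Delta_0$ such that
\begin{enumerate}
\item $-{\rm div}X-\frac34|X|^2>3$ almost everywhere.
\item On the flat parts of the boundary, the outward normal component of $X$ is nonnegative.
\item On the spherical parts of the boundary, the inward normal component of $X$ is at most $3.1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define $r<r_1<r_2$ by $\cosh r_1=3$ and $\cosh r_2=\tau^3$. Let $h$ be the continuous function on $[r,\infty)$ that is zero on $[r_2,\infty)$ and satisfies
$$-h'=\begin{cases}\frac{39}{25}+\frac{16}5h+h^2&\text{on }(r_1,r_2),\\[2pt] 3+\frac{13}4h+\frac34h^2&\text{on }(r,r_1).\end{cases}$$
Both quadratics factor, and on the two intervals we find, respectively,
$$\frac{5h+3}{5h+13}=\frac3{13}\,e^{2(r_2-t)}\quad\text{and}\quad\frac{3h+4}{h+3}=\frac{3h(r_1)+4}{h(r_1)+3}\,e^{5(r_1-t)/4}.$$
We have $e^{r_2-r_1}<1.434$, and so $h$ is finite on $[r_1,r_2]$, with $h(r_1)<1.21$. We have $e^{5(r_1-r)/4}<1.2$, and so the right-hand side of the second equation is less than $2.18$. Thus $h$ is finite and nonnegative on $[r,\infty)$, and $h(r)<3.1$.

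For $p$ in $\{v_0,v_0',v_4,v_4'\}$, let $t_p$ be the distance from $p$, and let $x_p=\cosh t_p$. Then $t_p\geq r$ on $\Delta_0$. Define
$$X=\sum_ph(t_p)\nabla t_p.$$
The law of cosines gives
$$\langle\nabla t_p,\nabla t_q\rangle=\frac{x_px_q-[p,q]}{\sinh t_p\,\sinh t_q}.$$
Suppose that $p\neq q$ and that $h(t_p)$ and $h(t_q)$ are nonzero, so that $x_p,x_q<\tau^3$. By Formula \ref{E:4}, this inner product is nonpositive unless $\{p,q\}=\{v_i,v_i'\}$ and $x_p,x_q>3$. In the latter case it is increasing in both $x_p$ and $x_q$, and so is at most $(\tau^6-3\tau^3)/(\tau^6-1)<1/3$.

(1) Put $\epsilon(t)=3/4$ for $t\leq r_1$, and $\epsilon(t)=1$ for $t>r_1$. The bounds on the inner products give $\frac34|X|^2\leq\sum_p\epsilon(t_p)h(t_p)^2$. Hence
$$-{\rm div}X-\tfrac34|X|^2\geq\sum_pG(t_p),\quad\text{where}\quad G=-h'-3h\coth t-\epsilon h^2.$$
Now $3\coth r<13/4$ and $3\coth r_1<16/5$. Therefore $G>3$ on $(r,r_1)$, and $G\geq39/25$ on $(r_1,r_2)$, and $G=0$ beyond $r_2$. By Lemma \ref{L:2.1}, at almost every point either some $t_p$ lies in $(r,r_1)$, or two of the $t_p$ lie in $(r_1,r_2)$. In both cases the sum exceeds 3.

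(2) Consider the side of $\Delta$ opposite $v_i$. If the coefficient of $v_i$ in $p$ is nonnegative, then $p$ lies in the closed half-space that contains $\Delta$, and so $\nabla t_p$ has nonnegative outward component. The only other cases are $p=v_i'$ with $i=0,4$. In these cases, the normal components of the terms for $v_i$ and $v_i'$ cancel, since the two points are mirror images in the side.

(3) On the sphere $t_p=r$, with $p=v_0$ or $v_4$, the inward normal is $\nabla t_p$. Here $x_p<3$, and so $\langle X,\nabla t_p\rangle\leq h(r)<3.1$.
\end{proof}

\begin{theorem}\label{T:5.2}
If $\psi\in\mathcal H^+$ vanishes to order at least $10$ at $C$ and at $A$, then $\psi=0$.
\end{theorem}
\begin{proof}
Let $f=|\psi|^2$. The scalar curvature of $M$ is $-12$, and so the Lichnerowicz formula \cite{L-M} gives
$$\tfrac12{\rm div}\nabla f=|\nabla\psi|^2-3f.$$
In an orthonormal frame, $e_1\nabla_1\psi=-\sum_{j>1}e_j\nabla_j\psi$. Hence $|\nabla_1\psi|^2\leq3\sum_{j>1}|\nabla_j\psi|^2$, that is, $|\nabla_1\psi|^2\leq\frac34|\nabla\psi|^2$. For any vector $X$, taking $e_1$ parallel to $X$ yields
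$$|\langle X,\nabla f\rangle|\leq\sqrt3\,|X|\,|\psi|\,|\nabla\psi|\leq|\nabla\psi|^2+\tfrac34|X|^2f.$$
Transport the field $X$ of Lemma \ref{L:5.1} to each copy of $\Delta_0$ in $\Omega$. On each copy,
$$\big(-{\rm div}X-\tfrac34|X|^2-3\big)f\leq{\rm div}\big(\tfrac12\nabla f-fX\big).$$
Integrate this inequality, apply the divergence theorem, and sum over the copies. On the flat parts of the boundaries, the terms involving $\nabla f$ cancel in pairs, and the terms involving $X$ are nonpositive by Lemma \ref{L:5.1}(2). The spherical parts make up $\partial B_C$ and $\partial B_A$. By Lemma \ref{L:5.1}(3) and Formula \ref{E:8}, each of these two spheres contributes at most
$$\int\Big(3.1f-\frac12\frac{\partial f}{\partial t}\Big)\leq\Big(3.1-\frac{23-3\tau^2}{2\kappa}\Big)\int f\leq0,$$
since $(23-3\tau^2)/(2\kappa)>3.12$. Lemma \ref{L:5.1}(1) now implies that $f=0$ almost everywhere on $\Omega$. As $\psi$ is real analytic, $\psi=0$.
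\end{proof}

\section{The Harmonic Spinors of the Davis Hyperbolic 4-Manifold}\label{S:6}

We now give $M$ its fully symmetric spin structure, and recall the following from \cite[\S\S4, 5, 9]{RT2}. The group $\hat G$ contains $2I\times2I$ with index 2, and the other coset contains a lift of $\sigma_\star$. The irreducible representations of $2I$ are denoted by ${\bf1,2,2',3,3',4,4',5,6}$, where ${\bf2}$ and ${\bf3}$ are the restrictions of $S_1$ and $S_2$. The element $-1$ acts nontrivially on ${\bf2,2',4',6}$, which are called {\it spinorial}. Write $a^\alpha$ for the twist of $a$ by an outer automorphism of $2I$. Twisting interchanges ${\bf2}$ with ${\bf2'}$ and ${\bf3}$ with ${\bf3'}$, and fixes the other five representations.

For each pair $a,b$ of which exactly one is spinorial, $\hat G$ has a unique irreducible representation $\Theta(a,b)$ whose restriction to $2I\times2I$ is
$$(a\otimes b)\oplus(b^\alpha\otimes a^\alpha).$$
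Every irreducible constituent of $\mathcal H^\pm$ is one of these 20 representations. Formula \ref{E:1} holds with $\Theta^+=\Theta({\bf3},{\bf2})$ and $\Theta^-=\Theta({\bf2},{\bf3})$.

Table \ref{ta:1} lists the restrictions of $S_0,\ldots,S_{10}$ to $2I$. They are obtained from the character table of $2I$ and the rule $S_1\otimes S_k=S_{k-1}\oplus S_{k+1}$.

\begin{table}[ht]
$$\begin{array}{|c|ccccccccccc|}\hline
k&0&1&2&3&4&5&6&7&8&9&10\\ \hline
S_k&{\bf1}&{\bf2}&{\bf3}&{\bf4'}&{\bf5}&{\bf6}&{\bf3'}\!+\!{\bf4}&{\bf2'}\!+\!{\bf6}&{\bf4}\!+\!{\bf5}&{\bf4'}\!+\!{\bf6}&{\bf3}\!+\!{\bf3'}\!+\!{\bf5}\\ \hline
\end{array}$$
\caption{The restriction of $S_k$ to the binary icosahedral group}\label{ta:1}
\end{table}

\begin{theorem}\label{T:6.1}
For the fully symmetric spin structure of the Davis hyperbolic $4$-manifold,
\begin{enumerate}
\item The representations $\rho^+$ and $\rho^-$ of $\hat G$ are irreducible, with
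$$\rho^+\cong({\bf2'}\otimes{\bf3'})\oplus({\bf3}\otimes{\bf2})\quad\text{and}\quad\rho^-\cong({\bf2}\otimes{\bf3})\oplus({\bf3'}\otimes{\bf2'})$$
on $2I\times2I$.
\item The dimension of $\mathcal H$ is exactly $24$.
\end{enumerate}
\end{theorem}
\begin{proof}
We must show that $\rho=0$ in Formula \ref{E:1}. By Theorem \ref{T:4.1}(1), we have $\dim\rho\leq38$.

The symmetry $z\mapsto\bar z$ of $\mathcal C$ induces an orientation-reversing isometry of $M$. This isometry preserves the fully symmetric spin structure, because that structure is unique. It interchanges $\mathcal H^+$ and $\mathcal H^-$, and conjugates $(p,q)$ in $2I\times2I$ to $(q,p)$. Hence the multiplicity of $\Theta(a,b)$ in $\rho^+$ equals that of $\Theta(b,a)$ in $\rho^-$. By Formula \ref{E:1}, the representations $\Theta(a,b)$ and $\Theta(b,a)$ have the same multiplicity in $\rho$.

The 20 representations fall into 13 families $\{\Theta(a,b),\Theta(b,a)\}$, each with one or two members. Table \ref{ta:2} lists the families with their total dimensions. If $\rho\neq0$, then $\rho$ contains all the members of some family, which must be one of the first seven.

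\begin{table}[ht]
$$\begin{array}{|c|ccccccccccccc|}\hline
a&{\bf1}&{\bf1}&{\bf1}&{\bf2}&{\bf2}&{\bf2}&{\bf4}&{\bf2}&{\bf4'}&{\bf3}&{\bf4}&{\bf5}&{\bf3}\\
b&{\bf2}&{\bf4'}&{\bf6}&{\bf3}&{\bf3'}&{\bf4}&{\bf4'}&{\bf5}&{\bf5}&{\bf4'}&{\bf6}&{\bf6}&{\bf6}\\ \hline
\text{Dim}&8&8&12&24&24&32&32&40&40&48&48&60&72\\ \hline
\end{array}$$
\caption{The families $\{\Theta(a,b),\Theta(b,a)\}$}\label{ta:2}
\end{table}

Let $U$ be a nonzero $\hat G$-invariant subspace of $\mathcal H^+$, and let $k$ be the largest integer such that every element of $U$ vanishes to order at least $k$ at $C$. The same then holds at $A$, since $U$ is invariant under the lifts of $\sigma_\star$. By Formula \ref{E:5}, the map $\psi\mapsto\psi_k$ is a nonzero $(2I\times2I)$-equivariant map from $U$ to $S_{k+1}\otimes S_k$. Thus these two representations of $2I\times2I$ have a common constituent.

Suppose that $\rho$ contains one of the first five families. Take $U\cong\Theta(a,b)$, with $a,b$ as in Table \ref{ta:2}. The constituents of $U$ are then one of the pairs
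\begin{gather*}
\{{\bf1}\otimes{\bf2},\ {\bf2'}\otimes{\bf1}\},\quad\{{\bf1}\otimes{\bf4'},\ {\bf4'}\otimes{\bf1}\},\quad\{{\bf1}\otimes{\bf6},\ {\bf6}\otimes{\bf1}\},\\
\{{\bf2}\otimes{\bf3},\ {\bf3'}\otimes{\bf2'}\},\quad\{{\bf2}\otimes{\bf3'},\ {\bf3}\otimes{\bf2'}\}.
\end{gather*}
By Table \ref{ta:1}, none of these occurs in $S_{k+1}\otimes S_k$ for $k\leq9$. Hence $k\geq10$, contrary to Theorem \ref{T:5.2}.

Suppose that $\rho$ contains the sixth or seventh family. Take $U$ to be the sum of one copy of each member, so that $\dim U=32$. Each constituent of $U$ is a tensor product, in some order, of ${\bf4}$ with one of ${\bf2,2',4'}$. By Table \ref{ta:1}, none of these occurs in $S_{k+1}\otimes S_k$ for $k\leq5$. Hence $k\geq6$, contrary to Theorem \ref{T:4.1}(2). Therefore $\rho=0$.
\end{proof}

\section{Spin Numbers in Arbitrary Dimension}\label{S:7}

Let $n\geq2$, and let $F\subset\mathbb R$ be a totally real number field. Let $(V,Q)$ be an anisotropic quadratic space over $F$ that has signature $(n,1)$ at the given real place and is positive definite at the other real places. A closed hyperbolic $n$-manifold is {\it arithmetic of simplest type} if its group is commensurable, up to conjugacy, with the integral orthogonal group of such a space. Such manifolds exist for every $n$, and for even $n$ every closed, arithmetic, hyperbolic $n$-manifold is of this type, cf. \cite{V-S}. Let $m=\lceil n/2\rceil$.

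\begin{lemma}\label{L:7.1}
There are a totally positive integer $d$ of $F$ and a quadratic space $\tilde V\supseteq V$, with an orthogonal basis $u_1,w_1,\ldots,u_m,w_m,e$, such that $Q(u_j)$ is totally positive and $Q(w_j)=d\,Q(u_j)$ for each $j$, and such that $V=\tilde V$ if $n$ is even and $V=w_m^\perp$ if $n$ is odd.
\end{lemma}
\begin{proof}
Suppose that $n$ is even. Choose a totally positive integer $d$ with odd valuation at each finite place where the even Clifford algebra of $V$ ramifies. Then $E=F(\sqrt{-d})$ splits this algebra. Over a totally imaginary number field, quadratic spaces are classified by dimension, determinant, and Clifford invariant, and so $V\otimes E$ has Witt index $m$. An anisotropic space that becomes isotropic over $E$ contains a plane isometric to $\langle a,ad\rangle$ for some $a$, by \cite[Theorem VII.3.1]{L}. Applying this $m$ times gives the basis. Each of these planes is definite at every real place, and so is positive definite.

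If $n$ is odd, choose $u_m\in V$ with $Q(u_m)>0$, apply the even case to $u_m^\perp$, and adjoin $w_m$.
\end{proof}

Fix such a basis, and let $E=F(\sqrt{-d})\subset\mathbb C$. The space $V$ defines $H^n$, which is totally geodesic in the space $H^{2m}$ defined by $\tilde V$. Let $\mathfrak A$ be the even Clifford algebra of $\tilde V$, with its reversal involution $*$. The elements $f_j=u_jw_j/Q(u_j)$ commute, and satisfy $f_j^2=-d$ and $f_j^*=-f_j$. Hence $\mathfrak A\otimes E={\rm End}(\Sigma)$, where $\Sigma$ is an $E$-vector space of dimension $2^m$ in which each of the $2^m$ joint eigenspaces of the $f_j$ is a line.

The spinor bundle of $H^{2m}$ is $H^{2m}\times\Sigma_{\mathbb C}$, with the diagonal action of ${\rm Spin}^+(2m,1)$. At a point $x$, the fiber splits into the half-spin representations $\Sigma_x^+$ and $\Sigma_x^-$ of the stabilizer of $x$. Let $o$ be the point of $H^n$ on the line $\mathbb Re$. Each joint eigenline lies in $\Sigma_o^+$ or in $\Sigma_o^-$, according to the parity of the number of $j$ for which $f_j$ acts on it by $-\sqrt{-d}$.

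Choose integers $z_j=a_j+b_j\sqrt{-d}$ of $E$, with $a_j,b_j\in F$, and put
$$g=\prod_{j=1}^m(a_j+b_jf_j),\qquad\lambda=z_1\cdots z_m,\qquad c=gg^*=\lambda\bar\lambda.$$
The eigenvalues of $g$ on $\Sigma$ are obtained from the product $\lambda$ by conjugating some of its factors. We call $g$ {\it admissible} if $\lambda$ is a simple eigenvalue and, when $n$ is odd, $z_m=\sqrt{-d}$. Admissible elements exist: take $z_m=\sqrt{-d}$ and $z_1=\cdots=z_{m-1}=z$, where $z/\bar z$ is not a root of unity.

Let $g$ be admissible. Then no $z_j$ is real. The element $\hat g=g/\sqrt c$ of ${\rm Spin}^+(2m,1)$ rotates the plane of $u_j$ and $w_j$ by the nonzero angle $\pm2\arg z_j$, and so its only fixed point is $o$. It preserves $V$ and $H^n$, because for odd $n$ the last angle is $\pi$. Its supertrace at $o$ is
\begin{equation}\label{E:10}
\delta={\rm tr}(\hat g\,|\,\Sigma_o^+)-{\rm tr}(\hat g\,|\,\Sigma_o^-)=\pm c^{-1/2}\prod_{j=1}^m(z_j-\bar z_j)\neq0.
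\end{equation}

As $g$ is integral, it lies in an order $\mathfrak O$ of $\mathfrak A$ over the integers of $F$. Let ${\rm Spin}(V)$ be the group of $F$-rational points of the spin group of $V$. Let $\hat\Gamma_N$ consist of the elements of ${\rm Spin}(V)$ that are units of $\mathfrak O$ congruent to 1 modulo $N\mathfrak O$. For an integer $N\geq3$, this is a torsion-free, cocompact, arithmetic lattice in ${\rm Spin}^+(n,1)$. It therefore defines a spin, closed, hyperbolic $n$-manifold $M_N$.

\begin{lemma}\label{L:7.2}
There is an $N\geq3$ such that if $\gamma\in\hat\Gamma_N$ and $\gamma\hat g$ fixes a point of $H^{2m}$, then $\gamma\hat g$ is conjugate to $\hat g$ in ${\rm Spin}^+(2m,1)$.
\end{lemma}
\begin{proof}
Put $h=\gamma g$. Then $h\equiv g\bmod N\mathfrak O$ and $hh^*=c$.

We first determine the conjugacy class up to an ambiguity. Consider the trace of $h$ on $\Sigma$, and the traces of $y\mapsto hyh^*/c$ on the exterior powers of $\tilde V$. These are values of fixed polynomial functions on $\mathfrak A$, with coefficients in $F$. Hence they differ from the corresponding traces of $g$ by elements of $N\mathfrak a$, for a fixed fractional ideal $\mathfrak a$. At every real place, $h/\sqrt c$ lies in a compact subgroup, and so these differences are bounded independently of $\gamma$ and $N$. For large $N$, they are therefore zero.

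The spin representation and the exterior powers generate the representation ring of ${\rm Spin}(2m+1,\mathbb C)$. Hence, after $\gamma\hat g$ is conjugated into the maximal torus of ${\rm Spin}(2m)$ generated by the $f_j$, it lies in the orbit of $\hat g$ under the Weyl group of type $B_m$. The Weyl group of ${\rm Spin}(2m)$ has index 2 in this group. Therefore $\gamma\hat g$ is conjugate in ${\rm Spin}^+(2m,1)$ either to $\hat g$, or to the element $\hat g^-$ obtained by replacing $z_1$ with $\bar z_1$. It remains to exclude $\hat g^-$.

Extend $*$ to $\mathfrak A\otimes E$ by complex conjugation on $E$. It is then the adjoint involution of a nondegenerate Hermitian form $\beta$ on $\Sigma$. The elements $g$ and $h$ are diagonalizable, with the same eigenvalues and multiplicities. Their eigenspaces are orthogonal for $\beta$, since every eigenvalue has norm $c$. Choose a polynomial $p$ over $E$ that is 1 at $\lambda$ and 0 at the other eigenvalues. Then $\pi=p(h)$ is the orthogonal projection onto the $\lambda$-eigenline of $h$. Let $s$ span the $\lambda$-eigenline of $g$, and scale $\beta$ so that $\beta(s,s)=1$. Define
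$$\xi=\beta(\pi s,\pi s)=\beta(p(h)s,s)\in F.$$

Choose an $\mathfrak O$-invariant lattice $L$ in $\Sigma$ over the integers of $E$. Let $S$ be a finite set of finite places of $F$ outside of which $E/F$ is unramified, $L$ is unimodular for $\beta$, and $p$ has integral coefficients. None of these choices depends on $\gamma$ or $N$. We claim that, for suitable $N$, the number $\xi$ is a local norm from $E$ at every place $v$ other than the given real place.

If $v\in S$, then $\xi$ is $v$-adically close to $\beta(p(g)s,s)=1$, provided that $N$ is divisible by a high power of the prime below $v$. Then $\xi$ is a nonzero square in $F_v$. We fix a large $N$ with this property for all $v\in S$. Enlarging $S$ beforehand, we may assume that it is nonempty, so that $\xi\neq0$.

If $v$ is finite and splits in $E$, there is nothing to prove. If $v\notin S$ is finite and inert, then $L_v$ is the orthogonal sum of $\pi L_v$ and $(1-\pi)L_v$. Hence $\pi L_v$ is unimodular of rank one, and so $\xi$ is a unit times a norm. Units are norms in an unramified extension.

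If $v$ is one of the other real places, then $\beta$ is preserved by an irreducible action of the compact group ${\rm Spin}(2m+1)$. Hence $\beta$ is definite, and $\xi$ is positive at $v$. This proves the claim. By Hilbert reciprocity, $\xi$ is also a norm at the given real place, that is, $\xi>0$.

At this place, $\beta$ is invariant under ${\rm Spin}^+(2m,1)$. The spaces $\Sigma_o^+$ and $\Sigma_o^-$ are inequivalent irreducible representations of ${\rm Spin}(2m)$, and so they are orthogonal and definite. They have opposite signs, since ${\rm Spin}^+(2m,1)$ is not compact. The $\lambda/\sqrt c$-eigenlines of $\hat g$ and $\hat g^-$ lie in different summands, and so $\beta$ is negative on the eigenline of $\hat g^-$. As $\xi>0$, the element $\gamma\hat g$ is not conjugate to $\hat g^-$.
\end{proof}

Let $\mathcal S=\mathcal S^+\oplus\mathcal S^-$ be the restriction to $H^n$ of the spinor bundle of $H^{2m}$, and let $D=\sum_{i=1}^ne_i\nabla_{e_i}$, where $e_1,\ldots,e_n$ is an orthonormal frame of $H^n$. If $n$ is even, this is the Dirac operator. If $n$ is odd, then $\mathcal S^+$ and $\mathcal S^-$ are each isomorphic to the spinor bundle of $H^n$, and the kernel of $D$ consists of two copies of the space of harmonic spinors. In both cases $D$ interchanges $\mathcal S^+$ and $\mathcal S^-$, while $\hat g$ preserves them and commutes with $D$.

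The element $\hat g$ normalizes ${\rm Spin}(V)$, and so $\hat\Gamma_N\cap\hat g^{-1}\hat\Gamma_N\hat g$ has finite index in $\hat\Gamma_N$. Let $M'$ be the corresponding closed manifold. The identity and $\hat g$ induce Riemannian coverings $p_1,p_2:M'\to M_N$, and $\hat g$ induces an isomorphism $p_1^*\mathcal S\to p_2^*\mathcal S$. The Hecke operator $T=(p_2)_*\,\hat g\,p_1^*$ acts on the sections of $\mathcal S$ over $M_N$. It preserves the grading and commutes with $D$.

\begin{lemma}\label{L:7.3}
For $N$ as in Lemma $\ref{L:7.2}$, the supertrace of $T$ on the kernel of $D$ is a positive multiple of $\delta$. In particular, $M_N$ has a nonzero harmonic spinor.
\end{lemma}
\begin{proof}
The operator $D$ makes the supertrace of $T$ vanish on each nonzero eigenspace of $D^2$. Let $K_t$ be the kernel of $e^{-tD^2}$ on $M_N$. Then for all $t>0$,
$${\rm str}(T\,|\ker D)={\rm str}(Te^{-tD^2})=\int_{M'}{\rm str}\big(\hat g\,K_t(p_1y,p_2y)\big)\,dy.$$
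As $t\to0$, the integrand tends to zero uniformly outside any neighborhood of the set where $p_1y=p_2y$. A point $y$ of this set is represented by an $x\in H^n$ with $\gamma\hat gx=x$ for some $\gamma\in\hat\Gamma_N$. By Lemma \ref{L:7.2}, the fixed point $x$ of $\gamma\hat g$ is nondegenerate, and the supertrace of $\gamma\hat g$ on $\mathcal S_x$ is $\delta$. In particular, there are only finitely many such $y$.

Near $y$, the integral is the one that occurs in the heat equation proof of the Atiyah-Bott formula for the isometry $\gamma\hat g$, cf. \cite[\S6.2]{B-G-V}. Its limit is
$$\frac{{\rm str}(\gamma\hat g\,|\,\mathcal S_x)}{|\det(I-d(\gamma\hat g)_x)|}=\frac{\delta}{|\det(I-d(\gamma\hat g)_x)|},$$
with the determinant taken on $T_xH^n$. Every such term is a positive multiple of $\delta$, and the point $o$ provides at least one. Finally, $\delta\neq0$ by Formula \ref{E:10}.
\end{proof}

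\begin{theorem}\label{T:7.4}
Let $n\geq2$.
\begin{enumerate}
\item If $M$ is a closed, arithmetic, hyperbolic $n$-manifold of simplest type, then for every integer $k$, some finite cover of $M$ has a spin structure with $\dim\mathcal H\geq k$.
\item If $n$ is even, there is a spin, closed, hyperbolic $n$-manifold whose $\hat G$-index is nonzero.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $(V,Q)$ define the commensurability class of $M=\Gamma\backslash H^n$. Let $\mathcal K$ be the space of harmonic spinors on $H^n$ that are invariant under some subgroup of finite index in $\hat\Gamma_N$. Then $\mathcal K\neq0$ by Lemma \ref{L:7.3}, and every element of $\mathcal K$ is bounded. The group ${\rm Spin}(V)$ commensurates $\hat\Gamma_N$, and so preserves $\mathcal K$. It is dense in ${\rm Spin}^+(n,1)$ by weak approximation.

If $\mathcal K$ were finite-dimensional, it would be a representation of ${\rm Spin}^+(n,1)$ preserving the supremum norm. A bounded finite-dimensional representation of a connected, noncompact, simple Lie group is trivial. But $-1$ acts on $\mathcal K$ by $-1$. Hence $\mathcal K$ is infinite-dimensional. Any $k$ independent elements of $\mathcal K$ are invariant under a common subgroup of finite index in $\hat\Gamma_N$, which we may take to project into $\Gamma$. This subgroup defines the required cover and spin structure.

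(2) Let $n=2m$, let $\ell>\max(m,3)$ be a prime, and let $\zeta=e^{2\pi i/\ell}$. Put $F=\mathbb Q(\zeta+\bar\zeta)$ and $d=-(\zeta-\bar\zeta)^2$, so that $E=\mathbb Q(\zeta)$. Let $V$ be the orthogonal sum of $m$ copies of $\langle1,d\rangle$ and $\langle a\rangle$, where $a\in F$ is negative only at the given real place. This space is anisotropic, since $F\neq\mathbb Q$.

Take $z_1=\cdots=z_m=\zeta$. The eigenvalues of $g$ are $\zeta^{m-2j}$, for $0\leq j\leq m$, and $\zeta^m$ is simple because $\ell>m$. Thus $g$ is admissible. Moreover $\hat g=g$ has order $\ell$, and so is a unit of $\mathfrak O$ and normalizes $\hat\Gamma_N$. The operator $T$ is then the action of a symmetry of the spin structure of $M_N$. By Lemma \ref{L:7.3}, the character of the $\hat G$-index is nonzero at this symmetry.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B-G-V} N. Berline, E. Getzler, and M. Vergne, \emph{Heat Kernels and Dirac Operators}, Grundlehren Math. Wiss. \textbf{298}, Springer-Verlag, Berlin, 1992.

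\bibitem{C-G-H} D.M.J. Calderbank, P. Gauduchon, and M. Herzlich, \emph{Refined Kato inequalities and conformal weights in Riemannian geometry}, J. Funct. Anal. \textbf{173} (2000), 214--255.

\bibitem{D} M.W. Davis, \emph{A hyperbolic $4$-manifold}, Proc. Amer. Math. Soc. \textbf{93} (1985), 325--328.

\bibitem{D-W} D.L. DeGeorge and N.R. Wallach, \emph{Limit formulas for multiplicities in $L^2(\Gamma\backslash G)$}, Ann. of Math. \textbf{107} (1978), 133--150.

\bibitem{He} E. Hecke, \emph{\"Uber ein Fundamentalproblem aus der Theorie der elliptischen Modulfunktionen}, Abh. Math. Sem. Univ. Hamburg \textbf{6} (1928), 235--257.

\bibitem{Hi} N.J. Hitchin, \emph{Harmonic spinors}, Adv. Math. \textbf{14} (1974), 1--55.

\bibitem{L-L} J.-P. Labesse and R.P. Langlands, \emph{$L$-indistinguishability for ${\rm SL}(2)$}, Canad. J. Math. \textbf{31} (1979), 726--785.

\bibitem{L} T.Y. Lam, \emph{Introduction to Quadratic Forms over Fields}, Graduate Studies in Math. \textbf{67}, Amer. Math. Soc., Providence, RI, 2005.

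\bibitem{L-M} H.B. Lawson, Jr. and M.-L. Michelsohn, \emph{Spin Geometry}, Princeton Univ. Press, Princeton, NJ, 1989.

\bibitem{M-R} J.J. Millson and M.S. Raghunathan, \emph{Geometric construction of cohomology for arithmetic groups I}, Proc. Indian Acad. Sci. Math. Sci. \textbf{90} (1981), 103--123.

\bibitem{RRT} J.G. Ratcliffe, D. Ruberman, and S.T. Tschantz, \emph{Harmonic spinors on the Davis hyperbolic $4$-manifold}, J. Topol. Anal. \textbf{13} (2021), 699--737.

\bibitem{RT1} J.G. Ratcliffe and S.T. Tschantz, \emph{On the Davis hyperbolic $4$-manifold}, Topology Appl. \textbf{111} (2001), 327--342.

\bibitem{RT2} J.G. Ratcliffe and S.T. Tschantz, \emph{The $\hat G$-index of a spin, closed, hyperbolic manifold of dimension $2$ or $4$}, arXiv:2106.04642.

\bibitem{V-S} E.B. Vinberg and O.V. Shvartsman, \emph{Discrete groups of motions of spaces of constant curvature}, In: Geometry II, Encyclopaedia Math. Sci. \textbf{29}, Springer-Verlag, Berlin, 1993, 139--248.

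\end{thebibliography}
\end{document}
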